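\documentclass{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ext}[3]{\left[\begin{smallmatrix} #1 & #2 \\ 0 & #3 \end{smallmatrix}\right]}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Closed Similarity Orbits of Non-Commuting Tuples]{Closed Similarity Orbits of Non-Commuting Tuples in $\cO_2$-Stable C$^*$-Algebras and on Hilbert Space}
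\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 47A58; Secondary: 46L05, 47A13}
\keywords{joint similarity orbit, linear pencil, jointly nilpotent tuple, purely infinite C$^*$-algebra}

\begin{abstract}
We will extend the spectral theory of closed similarity orbits to finite tuples of operators that need not commute and need not be normal. In a unital $\cO_2$-stable C$^*$-algebra, the norm closure of any set of tuples that is closed under similarity and extensions will be shown to be determined by the left and right invertibility of linear pencils. This characterizes the norm limits of jointly nilpotent tuples and describes the closed joint similarity orbit of every non-singular tuple and, in the separable case, of a generic tuple. The self-adjoint tuples in the closed orbit of an arbitrary tuple will also be determined. The descriptions of closed orbits and of limits of nilpotents carry over to tuples of infinite multiplicity in $\cB(\cH)$ and in type III factors.
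\end{abstract}

\maketitle

\section{Introduction}
\label{sec:INTRO}

A central discovery of the approximation theory of Hilbert space operators is that the norm closure of a similarity invariant set can often be read off from spectral data. The model result answers a question that grew out of the seventh problem of Halmos \cite{Ha}.

\begin{thm}[\cite{AFV}]
\label{AFV}
An operator $S$ on a separable, infinite dimensional Hilbert space is a norm limit of nilpotent operators if and only if its spectrum and essential spectrum are connected and contain zero, and $\lambda I-S$ has index zero whenever it is semi-Fredholm.
\end{thm}

Closed similarity orbits were described in similar terms by Barr\'ia and Herrero \cite{BH} for normal operators, and by Apostol, Herrero, and Voiculescu \cite{AHV,AFHV} without normality. Skoufranis \cite{Sk1,Sk2} carried the normal case of both results to unital, simple, purely infinite C$^*$-algebras, and determined when one normal operator lies in the closed similarity orbit of another in a type III factor with separable predual. These results concern one operator, and their proofs depend on the geometry of the plane.

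The corresponding problem for a tuple $T=(T_1,\ldots,T_d)$ is to describe the limits of the tuples $(gT_1g^{-1},\ldots,gT_dg^{-1})$. It was studied by Curto and Herrero \cite{CH}. For matrices, they conjectured that the closure is given by rank inequalities for non-commutative polynomials. Hadwin and Larson \cite{HL} refuted this and proposed a version with matrix coefficients. Derksen, Klep, Makam, and Vol\v{c}i\v{c} \cite{DKMV} showed that ranks of linear pencils separate the orbits of matrix tuples but do not determine their closures. In infinite dimensions, we know of no earlier analogue of Theorem \ref{AFV} or of the theorem of \cite{AHV} for non-commuting tuples.

We will prove such analogues for tuples of infinite multiplicity and for all tuples in $\cO_2$-stable C$^*$-algebras. The role of $\lambda I-x$ is taken by the pencils
\[
L(x)=c_0+c_1x_1+\cdots+c_dx_d,
\]
where the $c_i$ intertwine two representations of the ambient algebra. The \emph{type} of an operator records whether it is left invertible and whether it is right invertible. Our main result, Theorem \ref{main}, concerns an arbitrary set $\cC$ of tuples that is closed under similarity and under forming upper triangular block matrices. It states that $S\in\overline{\cC}$ if and only if, for any finitely many pencils that are one-sided invertible at $S$, some member of $\cC$ gives these pencils the same types as $S$ does. In particular, $S$ is a limit of jointly nilpotent tuples if and only if $c_0$ has the type of $L(S)$ whenever $L(S)$ is one-sided invertible (Corollary \ref{nil}). This is proved in Section \ref{sec:CLOSURES}.

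Section \ref{sec:ORBITS} treats orbits. If $T$ is non-singular in the sense of Definition \ref{nonsing}, then $S$ lies in the closed similarity orbit of $T$ if and only if every pencil that is one-sided invertible at $S$ has the same type at $T$. The same description is valid for a generic tuple in a separable algebra. When $S$ is self-adjoint, we obtain a criterion with no hypothesis on $T$. For Hilbert space tuples that generate exact C$^*$-algebras, the types need only be compared for the ordinary operator pencils $c_0\otimes I+\sum_i c_i\otimes x_i$. As an application, the regular representation of a free group can be conjugated so as to converge in norm to a faithful representation of the full group C$^*$-algebra.

The tools are developed in Sections \ref{sec:PENCILS} and \ref{sec:SUMMANDS}. Lemma \ref{apostol} is a version for pencils of Apostol's triangular representation \cite{Ap}. Lemma \ref{HB} is a separation argument of the kind used in free interpolation theory \cite{AM}, applied to the pencil whose kernel is a space of intertwiners (compare \cite[Section 3]{DKMV}). Lemma \ref{path} adapts the device, used in \cite{He} and \cite{Sk2}, of substituting a nilpotent matrix into a polynomial. Spectral projections and normal approximants of the tuples play no part.

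Our results have two limitations. We work where $K$-theoretic obstructions vanish, so we do not treat finite multiplicity or general purely infinite algebras, and we do not recover Theorem \ref{AFV} or \cite[Theorem 4.2]{Sk1} in full. Also, for an arbitrary pair $S,T$ our criterion (Corollary \ref{allpairs}) involves auxiliary variables and is less explicit than the others.

\section{Linear Pencils and Their Triangular Decompositions}
\label{sec:PENCILS}

This section fixes notation and shows how a left invertible pencil decomposes relative to a set of tuples. Throughout, $\fA$ is a unital C$^*$-algebra and $d\in\mathbb{N}$.

A \emph{module} is a right Hilbert $\fA$-module $E=P\fA^n$ with $P\in\mathcal{M}_n(\fA)$ a projection. Maps between modules are matrices over $\fA$, and we identify $R\in E$ with the map $a\mapsto Ra$ from $\fA$ to $E$. We write $|J|^2=J^*J$, and $A<B$ means that $B-A$ is positive and invertible.

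A \emph{tuple} is a $d$-tuple $X=(X_1,\ldots,X_d)$ of maps from a module $E_X$ to itself. Operations on tuples are performed entrywise, $\|X\|=\max_i\|X_i\|$, and $X^{(n)}$ is the direct sum of $n$ copies of $X$. Let $\cS(X)$ and $\cU(X)$ be the sets of tuples $gXg^{-1}$, where $g$ is an invertible map, respectively a unitary, from $E_X$ to any module. Closures and distances are taken in norm among tuples on the same module. We write $X\sim Y$ for $Y\in\cS(X)$ and $X\sim_{au}Y$ for $Y\in\overline{\cU(X)}$. For tuples in $\fA^d$ these are the usual notions.

\begin{defn}
A set of tuples is \emph{extension-closed} if it is invariant under similarity and contains every tuple $\ext{X}{\Delta}{Y}$ whenever it contains $X$ and $Y$. The smallest such set containing $T$ is denoted $\cT(T)$. It consists of the tuples similar to $T^{(n)}+\Delta$, with $n\in\mathbb{N}$ and $\Delta$ a tuple of strictly upper triangular $n\times n$ matrices.
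\end{defn}

If $\cC$ is extension-closed, then so are $\overline{\cC}$ and $\cC^*=\{X^*\mid X\in\cC\}$.

If $\fA$ is unitally represented on a Hilbert space $K$ and $E_X=P\fA^n$, put $K(X):=PK^n$. Maps between modules act on these spaces in the obvious way. We suppress the representation from the notation.

\begin{defn}
A \emph{pencil} $L$ over $\fA$ consists of unital representations of $\fA$ on Hilbert spaces $K_1,K_2$ and bounded operators $c_0,\ldots,c_d:K_1\to K_2$ such that $c_ia=ac_i$ for all $a\in\fA$. Its value at a tuple $X$ is
\[
L(X):=c_0+\sum_{i=1}^d c_iX_i : K_1(X)\to K_2(X).
\]
We say that $L$ is left invertible (right invertible, invertible) \emph{at} $X$ if $L(X)$ is bounded below (onto, bijective). Two operators have the same \emph{type} if both or neither are left invertible, and both or neither are right invertible. The pencil $L^*$ has coefficients $c_i^*$, so that $L^*(X^*)=L(X)^*$.
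\end{defn}

\begin{exam}
Let $d=1$ and $\fA=\cB(\cH)$. The pencils $\lambda-x$, taken in the identity representation and in a representation of the Calkin algebra, detect the one-sided spectra and essential spectra. Operator coefficients also detect components of the spectrum. For instance, let $U$ be the unilateral shift, let $L(x)=rU\otimes I-I\otimes(x-\lambda)$, and let $N$ be a normal operator whose spectrum misses the circle $|z-\lambda|=r$. Then $L(N)$ is left invertible, and it is invertible exactly when $N$ has no spectrum inside the circle.
\end{exam}

The following elementary facts about Hilbert space operators will be used constantly.

\begin{lem}
\label{basic}
Let $L$ be a pencil.
\begin{enumerate}
\item The type of $L(X)$ is invariant under similarity of $X$. The set of tuples at which $L$ is left invertible is open. On this set the projection onto $\ker L(X)^*$ is norm continuous, so the type is locally constant. The adjoint statements hold for right invertibility.
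\item Let $Z=\ext{X}{\Delta}{Y}$. If $L$ is left (right) invertible at $X$ and at $Y$, then it is left (right) invertible at $Z$. If $L$ is left invertible at $Z$, then it is so at $X$. If $L$ is right invertible at $Z$, then it is so at $Y$.
\end{enumerate}
\end{lem}

For the rest of this section and the next, fix $S\in\fA^d$.

\begin{defn}
For $\delta>0$, let $\cL_\delta$ be the class of pencils with contractive coefficients such that $\|L(S)\xi\|\geq\delta\|\xi\|$ for all $\xi$. Let $\cR_\delta$ be defined in the same way with $L(S)^*$ in place of $L(S)$. Put
\begin{align*}
\cF_\delta&:=\{X\mid \text{every } L\in\cL_\delta \text{ is left invertible at } X\},\\
\cG_\delta&:=\{X\mid \text{every } L\in\cR_\delta \text{ is right invertible at } X\}.
\end{align*}
A tuple $X$ is \emph{$\gamma$-embedded} if $\|S^{(m)}v-vX\|\leq\gamma$ for some $m$ and some isometry $v:E_X\to\fA^m$.
\end{defn}

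Passing to adjoints, with $S$ replaced by $S^*$, interchanges $\cL_\delta$ with $\cR_\delta$ and $\cF_\delta$ with $\cG_\delta$. The sets $\cF_\delta$ and $\cG_\delta$ shrink as $\delta$ decreases.

The class $\cL_\delta$ is closed under direct sums. It is also closed under ultraproducts: the Hilbert space ultraproducts carry the diagonal representations of $\fA$, and the resulting pencil $L$ has $L(X)$ equal to the ultraproduct of the operators $L_\alpha(X)$. Our indices $\alpha$ will be the non-empty finite subsets of an infinite set, and the ultrafilter will contain $\{\alpha\mid\alpha\supseteq\alpha_0\}$ for every $\alpha_0$.

\begin{lem}
\label{uniform}
Let $\delta>0$.
\begin{enumerate}
\item If $X\in\cF_\delta$, the operators $L(X)$ with $L\in\cL_\delta$ are uniformly bounded below.
\item There is a pencil $\Lambda_\delta\in\cL_\delta$ that is left invertible at $X$ if and only if $X\in\cF_\delta$. There is a corresponding pencil $\Lambda'_\delta\in\cR_\delta$ for $\cG_\delta$. Hence $\cF_\delta$ and $\cG_\delta$ are open and extension-closed.
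\item If $X$ is $\gamma$-embedded and $d\gamma<\delta$, then $X\in\cF_\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
If (1) failed, some countable direct sum of members of $\cL_\delta$ would not be left invertible at $X$. For (2), choose for each $X\notin\cF_\delta$ a member of $\cL_\delta$ that is not left invertible at $X$, and take the direct sum. For (3), observe that $\|L(S^{(m)})v-vL(X)\|\leq d\gamma$ for $L\in\cL_\delta$.
\end{proof}

Given a pencil $L$ and a set $\cW$ of tuples, define the \emph{support of the cokernels} by
\[
M(L,\cW):=\overline{\mathrm{span}}\,\{R^*y\mid W\in\cW,\ R\in E_W,\ y\in\ker L(W)^*\}\subseteq K_2 .
\]
This is the smallest closed $\fA$-invariant subspace that contains the coordinates of all the vectors $y$.

\begin{lem}
\label{apostol}
Let $\cW$ be extension-closed and let $L$ be left invertible at every member of $\cW$. Put $M_2:=M(L,\cW)$ and $M_1:=\overline{\mathrm{span}}\bigcup_{i\geq1}c_i^*M_2$. Then $L$ restricts to a pencil $L_0$ from $M_1^\perp$ to $M_2^\perp$, and $L_0$ is invertible at every member of $\cW$.
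\end{lem}

\begin{proof}
Both subspaces are $\fA$-invariant. If $W\in\cW$, $R\in E_W$, and $y\in\ker L(W)^*$, then
\[
c_0^*R^*y=-\sum_{i\geq1}c_i^*(W_iR)^*y\in M_1.
\]
Thus $c_i^*M_2\subseteq M_1$ for all $i\geq0$, so $L_0$ is defined.

Fix $X\in\cW$ and put $B:=L(X)^*$. Since $B$ is onto and $\ker B\subseteq M_2(X)$, the subspace $BM_2(X)$ of $M_1(X)$ is closed. We claim that it equals $M_1(X)$. The latter is the closed span of the vectors $c_i^*R'R^*y$, where $i\geq1$, $R'\in E_X$, and $W,R,y$ are as above. Given such a vector, let $\Delta_i:=RR'^*$ and $\Delta_j:=0$ for $j\neq i$, and put $Z:=\ext{W}{\Delta}{X}\in\cW$. Choose $y'$ with $By'=-c_i^*R'R^*y$. Then $(y,y')\in\ker L(Z)^*$, so $y'\in M_2(X)$. This proves the claim.

It follows that $B^{-1}(M_1(X))=M_2(X)$. Hence $B$ induces a bijection from $K_2(X)/M_2(X)$ to $K_1(X)/M_1(X)$, and this bijection is $L_0(X)^*$.
\end{proof}

Our first use of this decomposition is to restore left invertibility by passing to an extension.

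\begin{lem}
\label{repair}
Let $\cW\subseteq\cF_\delta$ be non-empty and extension-closed. Suppose that every $L\in\cL_\delta$ that is invertible at all members of $\cW$ is invertible at $S$. Let $X$ be a tuple at which every member of $\cL_\delta\cap\cR_\delta$ is invertible. Then $\ext{W}{\Delta}{X}\in\cF_\delta$ for some $W\in\cW$ and some $\Delta$.
\end{lem}

\begin{proof}
Suppose not. Let $\alpha$ be a finite set of pairs $(W,\Delta)$, where $W\in\cW$ and $\Delta$ is a $d$-tuple of maps from $E_X$ to $E_W$. Let $W_\alpha$ be the direct sum of the $W$ and let $\Delta_\alpha$ be the column of the $\Delta$. Some $L_\alpha\in\cL_\delta$, with coefficients $c_{\alpha,i}$, is not bounded below at $\ext{W_\alpha}{\Delta_\alpha}{X}$. Since $L_\alpha(W_\alpha)$ is bounded below, the second components of a sequence of approximate unit null vectors stay away from zero. After rescaling, we obtain a unit vector $x_\alpha$ and, for each $(W,\Delta)\in\alpha$, a vector $w_\alpha$ such that
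\[
\|L_\alpha(X)x_\alpha\|\leq\frac1{|\alpha|},\qquad
\Big\|L_\alpha(W)w_\alpha+\sum_{i\geq1}c_{\alpha,i}\Delta_ix_\alpha\Big\|\leq\frac1{|\alpha|}.
\]
For fixed $(W,\Delta)$, the vectors $w_\alpha$ are bounded by Lemma \ref{uniform}(1). In the ultraproduct we therefore obtain $L\in\cL_\delta$ and a unit vector $x\in\ker L(X)$ with $\sum_{i\geq1}c_i\Delta_ix\in\ran L(W)$ for every pair $(W,\Delta)$.

Take $\Delta$ to have the single non-zero entry $\Delta_i=RR'^*$, where $R\in E_W$ and $R'\in E_X$. Then $R'^*x\perp c_i^*R^*y$ for all $y\in\ker L(W)^*$. In the notation of Lemma \ref{apostol}, this says that $x\in M_1^\perp(X)$, so $L_0(X)x=0$. On the other hand, $L_0$ belongs to $\cL_\delta$ and is invertible at all members of $\cW$. It is thus invertible at $S$, and so belongs to $\cR_\delta$. Hence $L_0(X)$ is invertible, which is a contradiction.
\end{proof}

\section{Approximate Direct Summands of Tuples}
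\label{sec:SUMMANDS}

We now convert information about pencils into norm estimates. For $\epsilon>0$ put
\[
\delta(\epsilon):=\frac{\epsilon}{\epsilon+1+\sqrt d\,\|S\|}<\epsilon .
\]
If $W$ is a tuple and $J:E_W\to\fA^m$ is a map, write
\[
|\partial J|^2:=\sum_{i=1}^d|S_i^{(m)}J-JW_i|^2\in\End(E_W).
\]
Let $e_1\in\fA^m$ be the first basis vector.

\begin{lem}
\label{HB}
Let $\epsilon,\eta>0$, let $\delta=\delta(\epsilon)$, let $W\in\cF_\delta$, and let $R\in E_W$. Suppose that $\dist(\xi,\ran L(S))<\eta$ whenever $L\in\cL_\delta$ and $\xi\in K_2$ is a unit vector with $R\xi\in\ran L(W)$. Then there are $m\in\mathbb{N}$ and $J:E_W\to\fA^m$ such that
\[
|\partial J|^2<\epsilon^2|J|^2\qquad\text{and}\qquad\|JR-e_1\|<\eta .
\]
\end{lem}

\begin{proof}
Write $E=E_W=P\fA^n$. Let $\mathcal{K}$ be the set of self-adjoint pairs $(h,k)$ in $\End(E)\oplus\fA$ for which there are maps $b:E\to\fA$ and $C:E\to\fA^\ell$, with $\ell$ arbitrary, such that
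\[
h>|\partial b|^2+|\partial C|^2-\epsilon^2|C|^2,\qquad k>|bR-1|^2+|CR|^2-\eta^2 .
\]
This set is non-empty, open, and stable under adding positive elements. It is also convex. Indeed, given $(b,C)$, $(b',C')$, and $t\in[0,1]$, use $tb+(1-t)b'$ and the column with entries $\sqrt t\,C$ and $\sqrt{1-t}\,C'$. If $(0,0)\in\mathcal{K}$, then the column $J$ with entries $b$ and $C$ has the required properties.

Suppose that $(0,0)\notin\mathcal{K}$. By the Hahn--Banach Theorem there are positive functionals $\psi$ on $\End(E)$ and $\varphi$ on $\fA$, not both zero, such that
\[
\psi\big(|\partial b|^2+|\partial C|^2-\epsilon^2|C|^2\big)+\varphi\big(|bR-1|^2+|CR|^2\big)\geq\eta^2\varphi(1)
\]
for all $b$ and $C$. Taking $C=ta$ with $t\to\infty$, and then taking $C=0$, we obtain for all $a:E\to\fA$ that
\begin{align}
\psi(|\partial a|^2)+\varphi(|aR|^2)&\geq\epsilon^2\psi(|a|^2),\label{eq1}\\
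\psi(|\partial a|^2)+\varphi(|aR-1|^2)&\geq\eta^2\varphi(1).\label{eq2}
\end{align}

We build a pencil from these inequalities. Let $H_\psi$ be the Hausdorff completion of the space of maps $a:E\to\fA$ for $\|a\|_\psi^2:=\psi(|a|^2)$. Let $H_\varphi$ be the GNS space of $\varphi$, and put $K_2:=H_\psi^d\oplus H_\varphi$. Define
\[
c_0a:=(-aW_1,\ldots,-aW_d,aR),
\]
and for $i\geq1$ let $c_ia$ be the vector with $a$ in the $i$th place and zeros elsewhere. Let $K_1$ be the Hausdorff completion of the same space of maps for $\|a\|^2:=\|a\|_\psi^2+\|c_0a\|^2$. Left multiplication gives representations of $\fA$ on $K_1$ and $K_2$, and the $c_i$ are intertwining contractions. They define a pencil $L$ with
\[
L(S)a=(S_1a-aW_1,\ldots,S_da-aW_d,aR).
\]
By \eqref{eq1}, $\|L(S)a\|\geq\epsilon\|a\|_\psi$. Consequently
\[
\|a\|\leq\|a\|_\psi+\|c_0a\|\leq(1+\sqrt d\,\|S\|)\|a\|_\psi+\|L(S)a\|\leq\delta^{-1}\|L(S)a\|,
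\]
so $L\in\cL_\delta$.

Let $\xi:=(0,\ldots,0,1)\in K_2$, so that $\|\xi\|^2=\varphi(1)$. By \eqref{eq2}, $\dist(\xi,\ran L(S))\geq\eta\|\xi\|$. The rows of $P$ form a vector $\iota\in K_1(W)$ with $\|\iota\|^2\geq\psi(P)$. Since $W_iP-PW_i=0$ and $PR=R$, we have $L(W)\iota=R\xi$. If $\varphi\neq0$, this contradicts the hypothesis. If $\varphi=0$, then $\iota\neq0$ and $L(W)\iota=0$, which contradicts $W\in\cF_\delta$.
\end{proof}

If $|\partial J|^2<\epsilon^2|J|^2$, then $|J|$ is invertible, $v:=J|J|^{-1}$ is an isometry, and $W':=|J|W|J|^{-1}$ satisfies
\begin{equation}
\label{eq3}
\|S^{(m)}v-vW'\|=\|(S^{(m)}J-JW)|J|^{-1}\|\leq\epsilon .
\end{equation}
The hypothesis of Lemma \ref{HB} is automatic when $\eta=2$. This gives the following.

\begin{cor}
\label{embed}
Every member of $\cF_{\delta(\epsilon)}$ is similar to an $\epsilon$-embedded tuple.
\end{cor}

Knowledge of the cokernels allows us to place a copy of $S$ inside the embedded tuple.

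\begin{prop}
\label{summand}
Let $\epsilon>0$ and $\delta=\delta(\epsilon)$. Let $\cW\subseteq\cF_\delta$ be non-empty and closed under direct sums, and suppose that
\[
\ker L(S)^*\subseteq M(L,\cW)\qquad\text{for all }L\in\cL_\delta .
\]
Then there are an $\epsilon$-embedded tuple $W'$, similar to a member of $\cW$, and a $3\epsilon$-embedded tuple $N$ such that $\|W'-S\oplus N\|\leq4\epsilon$.
\end{prop}

\begin{proof}
Choose $0<\eta<\frac12$ with $4\eta\|S\|\leq\epsilon$. We claim that some pair $(W,R)$, with $W\in\cW$ and $R\in E_W$, satisfies the hypothesis of Lemma \ref{HB}. Suppose not, and apply this supposition to the direct sum of a finite set $\alpha$ of such pairs. We obtain $L_\alpha\in\cL_\delta$ and a unit vector $\xi_\alpha$ such that $\dist(\xi_\alpha,\ran L_\alpha(S))\geq\eta$ and $R\xi_\alpha\in\ran L_\alpha(W)$ for all $(W,R)\in\alpha$. For fixed $(W,R)$, the preimages of the vectors $R\xi_\alpha$ are bounded by Lemma \ref{uniform}(1). The ultraproduct thus gives $L\in\cL_\delta$ and $\xi\in K_2$ such that $\dist(\xi,\ran L(S))\geq\eta$ and $R\xi\in\ran L(W)$ for all pairs $(W,R)$. The second property says that $\xi\perp M(L,\cW)$. Hence $\xi\perp\ker L(S)^*$, so $\xi\in\ran L(S)$. This contradiction proves the claim.

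Let $J$ be given by Lemma \ref{HB}, and let $v$ and $W'$ be as in \eqref{eq3}. The map $u_0:=|J|R$ satisfies $\|vu_0-e_1\|<\eta$. So $u:=u_0|u_0|^{-1}$ is an isometry with $\|vu-e_1\|\leq2\eta$. Since $S^{(m)}e_1=e_1S$ and $e_1^*S^{(m)}=Se_1^*$, \eqref{eq3} gives
\[
\|W'u-uS\|\leq\epsilon+4\eta\|S\|\leq2\epsilon,\qquad\|u^*W'-Su^*\|\leq\epsilon+4\eta\|S\|\leq2\epsilon .
\]
Let $q:=1-uu^*$ and let $N:=qW'q$, acting on $qE_W$. Then
\[
W'-uSu^*-N=(W'u-uS)u^*+uu^*W'q
\]
has norm at most $4\epsilon$, and $\|S^{(m)}vq-vN\|\leq\epsilon+\|u^*W'q\|\leq3\epsilon$. It remains to identify $E_W$ with $\fA\oplus qE_W$.
\end{proof}

For the remaining two lemmas, assume that $\fA$ is \emph{$\cO_2$-stable}, that is, $\fA\cong\fA\otimes\cO_2$. Recall that $\cO_2\otimes\cO_2\cong\cO_2$ and that every unital endomorphism of $\cO_2$ is approximately inner (see \cite[Sections 5.1 and 5.2]{Ro}). Hence there is an isomorphism $\theta:\fA\otimes\cO_2\to\fA$ for which $a\mapsto\theta(a\otimes1)$ is approximately inner. As close projections are conjugate by a unitary close to the identity, $\theta(X\otimes1)\sim_{au}X$ for every tuple $X$. For each $n$ there are isometries $s_1,\ldots,s_n\in\cO_2$ with $\sum_js_js_j^*=1$, and these implement a unitary equivalence between $X\otimes1$ and $(X\otimes1)^{(n)}$. Therefore
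\begin{equation}
\label{eq4}
X\sim_{au}X^{(n)}\qquad\text{for all tuples $X$ and all $n$.}
\end{equation}
For the same reason, the modules $\fA^n$ and $\fA$ are unitarily isomorphic.

\begin{lem}
\label{absorb}
Let $\fA$ be $\cO_2$-stable, let $\delta=\delta(\epsilon)$, and let $X\in\cF_\delta\cap\cG_\delta$. Then there are $m\in\mathbb{N}$ and a tuple $S'$ with $\|S'-S^{(m)}\|\leq2\epsilon$ and $S'\in\overline{\cS(X\oplus S')}$.
\end{lem}

\begin{proof}
Apply Corollary \ref{embed} to $X$ and $S$, and also to $X^*$ and $S^*$. We obtain tuples $X'$ and $X''=gX'g^{-1}$ similar to $X$, and isometries $v$ and $w$, with
\[
\|S^{(k)}v-vX'\|\leq\epsilon,\qquad\|w^*S^{(\ell)}-X''w^*\|\leq\epsilon .
\]
Put
\[
A:=S^{(k)}+(vX'-S^{(k)}v)v^*,\qquad B:=S^{(\ell)}+w(X''w^*-w^*S^{(\ell)}),
\]
so that $Av=vX'$ and $w^*B=X''w^*$. Let $C:=(wgX'-Bwg)v^*$, and note that $w^*C=0$. For $t>0$ define
\[
S':=\begin{bmatrix}A&0\\ tC&B\end{bmatrix},\qquad J:=\begin{bmatrix}v\\ twg\end{bmatrix},\qquad\rho:=\begin{bmatrix}0&w^*\end{bmatrix}.
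\]
Then $S'J=JX'$, $\rho S'=X''\rho$, and $\rho J=tg$ is invertible. Hence $\ran J$ and $\ker\rho$ are complementary invariant submodules for $S'$, and $S'\sim X\oplus Y$ for some tuple $Y$. By \eqref{eq4},
\[
X\oplus S'\sim X\oplus X\oplus Y\sim_{au}X\oplus Y\sim S'.
\]
For small $t$ we have $\|S'-S^{(k+\ell)}\|\leq2\epsilon$.
\end{proof}

\begin{lem}
\label{path}
Let $\fA$ be $\cO_2$-stable and let $X(t)$, $t\in[0,1]$, be a norm continuous path of tuples on a module $E$. Then there is a tuple $\widehat X$ with the following properties.
\begin{enumerate}
\item $\widehat X\in\overline{\cT(X(0))}$.
\item The distance from $\widehat X$ to $\cU(X(t_1)\oplus\cdots\oplus X(t_k))$ tends to zero as the Hausdorff distance from $\{t_1,\ldots,t_k\}$ to $[0,1]$ tends to zero. Repetitions among the $t_j$ are allowed.
\item $\widehat X\oplus X(t)\sim_{au}\widehat X$ for every $t$.
\item If the path lies in $\cF_\delta\cap\cG_\delta$, then so does $\widehat X$.
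\end{enumerate}
\end{lem}

\begin{proof}
For a positive contraction $h\in\cO_2$, let $X(h)$ be the image of the path under the functional calculus $\End(E)\otimes C([0,1])\to\End(E)\otimes\cO_2$. It depends continuously on $h$. Fix $h$ with spectrum $[0,1]$, and put $\widehat X:=\theta(X(h))$.

By \cite[Proposition 3.4]{Sk1}, the distance between the unitary orbits of two normal elements of $\cO_2$ equals the Hausdorff distance between their spectra. Since $X(\sum_jt_js_js_j^*)$ is unitarily equivalent to $\bigoplus_jX(t_j)\otimes1$, this proves (2). Property (3) follows from (2). So does (4), because the operators $\Lambda_\delta(X(t))$ and $\Lambda'_\delta(X(t))^*$ are bounded below uniformly in $t$.

By \cite[Lemma 2.1 and Corollary 2.3]{Sk2}, there are positive contractions $h_n$ and nilpotents $Q_n$ in $\mathcal{M}_n(\mathbb{C})$ such that $\|h_n-Q_n\|\to0$ and the spectra of the $h_n$ converge to $[0,1]$. We may take $Q_n$ strictly upper triangular. Embed $\mathcal{M}_n(\mathbb{C})$ in $\cO_2$ using matrix units $s_js_k^*$. After conjugating these embeddings by unitaries, we may assume that $h_n\to h$, and hence $Q_n\to h$. If $p(t)$ is a polynomial path of tuples, then $p(Q_n)\to p(h)$, and $p(Q_n)$ is unitarily equivalent to an upper triangular matrix with $p(0)\otimes1$ in every diagonal position. Thus $\theta(p(h))\in\overline{\cT(p(0))}$. Since $X(t)$ is a uniform limit of polynomial paths with $p(0)=X(0)$, (1) follows.
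\end{proof}

\section{Closures of Extension-Closed Sets of Tuples}
\label{sec:CLOSURES}

We state the general theorem together with its specialization to $\cT(T)$, as the two share a proof.

\begin{thm}
\label{main}
Let $\fA$ be a unital $\cO_2$-stable C$^*$-algebra, let $\cC$ be an extension-closed set of tuples, and let $S\in\fA^d$. Then $S\in\overline{\cC}$ if and only if, for any finitely many pencils $L_1,\ldots,L_k$ each of which is left or right invertible at $S$, there is a $T\in\cC$ such that $L_j(T)$ and $L_j(S)$ have the same type for all $j$.
\end{thm}

\begin{defn}
A tuple $T$ is \emph{subordinate} to $S$ if $L(T)$ has the same type as $L(S)$ for every pencil $L$ that is left or right invertible at $S$.
\end{defn}

\begin{thm}
\label{main2}
Let $\fA$ be a unital $\cO_2$-stable C$^*$-algebra and let $S,T\in\fA^d$. The following are equivalent:
\begin{enumerate}
\item $S\in\overline{\cT(T)}$,
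\item $T$ is subordinate to $S$, and
\item $S$ is a norm limit of tuples similar to $T\oplus V$ with $V\in\cT(T)$.
\end{enumerate}
\end{thm}

The condition in Theorem \ref{main} is necessary by Lemma \ref{basic}(1). By Lemma \ref{basic}(2), $T$ is subordinate to every member of $\cT(T)$, so (1) implies (2) in Theorem \ref{main2}. Neither argument uses $\cO_2$-stability. Clearly (3) implies (1). It remains to establish the two approximation statements.

\begin{proof}[Proof of Theorems \ref{main} and \ref{main2}]
Assume the condition in Theorem \ref{main}. Fix $\epsilon>0$ and let $\delta:=\delta(\epsilon)$. Choose $\epsilon'>0$ with $5d\epsilon'<\delta$, and let $\delta':=\delta(\epsilon')<\delta$. Put
\[
\cW:=\cC\cap\cF_{\delta'}\cap\cG_{\delta'}\subseteq\cF_\delta\cap\cG_\delta .
\]
This set is extension-closed. Applying the hypothesis to $\Lambda_{\delta'}$, $\Lambda'_{\delta'}$, and one further pencil, we see that $\cW$ is non-empty and that
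\begin{equation}
\label{eq5}
\text{if $L\in\cL_{\delta'}\cup\cR_{\delta'}$ is invertible at all members of $\cW$, then $L(S)$ is invertible.}
\end{equation}
Fix any $T_0\in\cW$. We will prove that
\begin{equation}
\label{eq6}
\dist\Big(S,\ \bigcup_{V\in\cC}\cS(T_0\oplus V)\Big)\leq2\epsilon .
\end{equation}
This gives Theorem \ref{main}. It also shows that (2) implies (3) in Theorem \ref{main2}, since in that case we may take $\cC=\cT(T)$ and $T_0=T$ for every $\epsilon$.

We first construct a path in $\cF_\delta$ from $\cW$ to a tuple that has $S$ as a direct summand. Let $L\in\cL_{\delta'}$. The pencil $L_0$ of Lemma \ref{apostol} belongs to $\cL_{\delta'}$, so it is invertible at $S$ by \eqref{eq5}. Thus $\ran L(S)\supseteq M(L,\cW)^\perp$, that is, $\ker L(S)^*\subseteq M(L,\cW)$. Proposition \ref{summand} now gives an $\epsilon'$-embedded $W'\in\cW$ and a $3\epsilon'$-embedded $N$ with $\|W'-S\oplus N\|\leq4\epsilon'$. Let
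\[
Y(t):=(1-t)W'+t(S\oplus N),\qquad t\in[0,1].
\]
Each $Y(t)$ is $5\epsilon'$-embedded. By Lemma \ref{uniform}(3), $N$ and all the $Y(t)$ belong to $\cF_\delta$.

Next we move the path into $\cG_\delta$. A pencil in $\cL_\delta\cap\cR_\delta$ is left invertible along the path and invertible at $Y(0)\in\cW$. It is therefore invertible at every $Y(t)$. By \eqref{eq5}, we may apply Lemma \ref{repair} to $S^*$, $\cW^*$, and $Y(t)^*$. For each $t$ this gives $W_t\in\cW$ and $\Delta_t$ such that
\[
\begin{bmatrix}Y(s)&\Delta_t\\0&W_t\end{bmatrix}\in\cG_\delta
\]
for $s=t$, and hence for all $s$ in a neighbourhood of $t$. Choose $t_1,\ldots,t_r$ whose neighbourhoods cover $[0,1]$. Let $W$ be the direct sum of the $W_{t_j}$ and let $\Delta$ be the row of the $\Delta_{t_j}$. As $\cF_\delta$ and $\cG_\delta$ are extension-closed and contain $\cW$, the path $\ext{Y(s)}{\Delta}{W}$ lies in $\cF_\delta\cap\cG_\delta$. It begins in $\cC$ and ends at a tuple of the form
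\[
\begin{bmatrix}S&\Delta'\\0&U\end{bmatrix},\qquad\text{where}\quad U=\begin{bmatrix}N&\Delta''\\0&W\end{bmatrix}.
\]
Here $U\in\cF_\delta$ since $N,W\in\cF_\delta$, and $U\in\cG_\delta$ by Lemma \ref{basic}(2). So we can continue the path within $\cF_\delta\cap\cG_\delta$ by shrinking $\Delta'$ to zero. After adding $T_0$ as a constant direct summand, we have a path $X(t)$ in $\cF_\delta\cap\cG_\delta$ with
\[
X(0)\in\cC\qquad\text{and}\qquad X(1)=T_0\oplus S\oplus U .
\]

Let $\widehat X$ be given by Lemma \ref{path}. Then $\widehat X\in\overline{\cC}\cap\cF_\delta\cap\cG_\delta$. By \eqref{eq4} and Lemma \ref{path}(3),
\begin{equation}
\label{eq7}
\widehat X\sim_{au}\widehat X\oplus S\qquad\text{and}\qquad\widehat X\sim_{au}T_0\oplus\widehat X .
\end{equation}
It remains to remove the part of $\widehat X$ that is not close to $S$. By Lemma \ref{absorb} there is a tuple $S'$ with $\|S'-S^{(m)}\|\leq2\epsilon$ and $S'\in\overline{\cS(\widehat X\oplus S')}$. Apply Lemma \ref{path} to the line segment $Z(t)$ from $S^{(m)}$ to $S'$. The resulting tuple $\widehat Z$ satisfies
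\[
\widehat Z\in\overline{\cT(S)},\qquad\widehat Z\sim_{au}S'\oplus\widehat Z,\qquad\dist(\widehat Z,\cU(S))\leq2\epsilon ,
\]
where the last estimate uses Lemma \ref{path}(2) and \eqref{eq4}.

If $\Gamma$ is a tuple of strictly upper triangular $n\times n$ matrices, then
\[
\widehat X\oplus(S^{(n)}+\Gamma)\sim_{au}\widehat X^{(n)}\oplus(S^{(n)}+\Gamma)\in\cT(\widehat X\oplus S)\subseteq\overline{\cC}
\]
by \eqref{eq4} and \eqref{eq7}. Hence $\widehat X\oplus\widehat Z\in\overline{\cC}$. Moreover,
\[
\widehat Z\sim_{au}S'\oplus\widehat Z\in\overline{\cS(\widehat X\oplus S'\oplus\widehat Z)}=\overline{\cS(\widehat X\oplus\widehat Z)}=\overline{\cS(T_0\oplus\widehat X\oplus\widehat Z)} .
\]
Thus $\widehat Z$ lies in the closure of $\bigcup_{V\in\cC}\cS(T_0\oplus V)$. This closure is unitarily invariant, so \eqref{eq6} follows.
\end{proof}

A tuple $X$ is \emph{jointly nilpotent} if, for some $k$, all products $X_{i_1}\cdots X_{i_k}$ vanish. It is \emph{jointly quasinilpotent} if $\max\|X_{i_1}\cdots X_{i_k}\|^{1/k}\to0$. We obtain the following counterpart of Theorem \ref{AFV}.

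\begin{cor}
\label{nil}
Let $\fA$ be a unital $\cO_2$-stable C$^*$-algebra and let $S\in\fA^d$. The following are equivalent:
\begin{enumerate}
\item $S$ is a norm limit of jointly nilpotent tuples,
\item $S$ is a norm limit of jointly quasinilpotent tuples, and
\item whenever $c_0+\sum_ic_iS_i$ is left or right invertible, $c_0$ has the same type.
\end{enumerate}
\end{cor}

\begin{proof}
The members of $\cT(0)$ are jointly nilpotent, so (3) implies (1) by Theorem \ref{main2}. Clearly (1) implies (2). To deduce (3) from (2), we may assume by Lemma \ref{basic}(1) that $S$ itself is jointly quasinilpotent.

Suppose that $L(S)$ is bounded below and $c_0$ is not. After passing to an ultrapower of $L$, the $\fA$-invariant subspace $\ker c_0$ is non-zero. On it we have $\sum_i\|S_i\xi\|^2\geq\kappa\|\xi\|^2$ for some $\kappa>0$. Iterating this inequality contradicts joint quasinilpotence. So left invertibility passes from $L(S)$ to $c_0$, and by taking adjoints so does right invertibility. Finally, if $c_0$ is invertible, then $\sum_ic_0^{-1}c_iS_i$ is quasinilpotent, so $L(S)$ is invertible.
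\end{proof}

\section{Closed Similarity Orbits of Tuples}
\label{sec:ORBITS}

Subordination cannot describe every closed orbit, as $\cS(0)$ contains only zero tuples whereas $\overline{\cT(0)}$ is large. The same difficulty occurs for one operator, where poles of the resolvent impose additional algebraic conditions \cite{AHV}. We exclude it as follows.

\begin{defn}
\label{nonsing}
A tuple $T\in\fA^d$ is \emph{non-singular} if, for every pencil $L$ such that $L(T)$ has closed range,
\[
c_ia\ker L(T)\subseteq\ran L(T)\qquad\text{for all }a\in\fA\text{ and }1\leq i\leq d .
\]
\end{defn}

The condition says that $c_ia\ker L(T)\perp\ker L(T)^*$, so $T$ is non-singular if and only if $T^*$ is. Examples appear in Proposition \ref{examples}. This section has two main results. In the second we call $S$ \emph{self-adjoint} if each $S_i^*$ lies in the linear span of $S_1,\ldots,S_d$. This includes tuples of self-adjoint elements and tuples of unitaries listed with their inverses.

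\begin{thm}
\label{orbit}
Let $\fA$ be a unital $\cO_2$-stable C$^*$-algebra and let $S,T\in\fA^d$ with $T$ non-singular. Then $S\in\overline{\cS(T)}$ if and only if $T$ is subordinate to $S$.
\end{thm}

\begin{thm}
\label{sa}
Let $\fA$ be a unital $\cO_2$-stable C$^*$-algebra, let $S\in\fA^d$ be self-adjoint, and let $\cC$ be a set of tuples closed under similarity and direct sums. For a pencil $L$, let $\cC_L$ be the set of members of $\cC$ at which $L$ is left invertible. Then $S\in\overline{\cC}$ if and only if $\cC_L\neq\emptyset$ and $\ker L(S)^*\subseteq M(L,\cC_L)$ for every $L$ that is left invertible at $S$.

In particular, if $T\in\fA^d$ is arbitrary, then $S\in\overline{\cS(T)}$ if and only if, whenever $L(S)$ is left invertible,
\begin{enumerate}
\item $L(T)$ is left invertible, and
\item $\ker L(S)^*\subseteq\overline{\mathrm{span}}\,\fA\ker L(T)^*$.
\end{enumerate}
\end{thm}

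In both theorems the conditions are necessary by Lemma \ref{basic}(1), in any unital C$^*$-algebra. For sufficiency, we must dispose of the tuple $N$ in Proposition \ref{summand} without using extensions.

\begin{lem}
\label{reducing}
Let $\fA$ be $\cO_2$-stable, let $X\in\fA^d$, let $N$ be a tuple, and let $w:E_N\to\fA^k$ be an isometry such that
\[
\|X^{(k)}w-wN\|\leq\gamma\qquad\text{and}\qquad\|(1-ww^*)(X^*)^{(k)}w\|\leq\gamma .
\]
Then $\dist(X\oplus N,\cU(X))\leq4\gamma$.
\end{lem}

\begin{proof}
Let $q:=1-ww^*$ and $N':=qX^{(k)}q$. As in the proof of Proposition \ref{summand}, $X^{(k)}$ is within $2\gamma$ of $wNw^*+N'$, which is unitarily equivalent to $N\oplus N'$. Now use $X\oplus N\sim_{au}X^{(k)}\oplus N$, $N\oplus N'\oplus N\sim_{au}N\oplus N'$, and $X^{(k)}\sim_{au}X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sa}]
Assume the condition on $\cC$. Let $\epsilon>0$, $\delta:=\delta(\epsilon)$, and $\cW:=\cC\cap\cF_\delta$. For $L\in\cL_\delta$ we have $\cC_{L\oplus\Lambda_\delta}=\cW$. Applying the hypothesis to $L\oplus\Lambda_\delta$ and projecting onto the first summand, we find that $\cW\neq\emptyset$ and $\ker L(S)^*\subseteq M(L,\cW)$. By Proposition \ref{summand}, some member of $\cC$ is within $4\epsilon$ of $S\oplus N$, where $N$ is $3\epsilon$-embedded by an isometry $w$.

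Since $S$ is self-adjoint, there is a constant $\kappa\geq1$, depending only on $S$, with $\|(1-ww^*)(S^*)^{(k)}w\|\leq3\kappa\epsilon$. Lemma \ref{reducing} gives $\dist(S,\cC)\leq(4+12\kappa)\epsilon$. Hence $S\in\overline{\cC}$.

For the last assertion take $\cC=\bigcup_n\cS(T^{(n)})$, whose closure is $\overline{\cS(T)}$ by \eqref{eq4}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orbit}]
By Theorem \ref{main2}, it suffices to prove that $T\oplus V\in\overline{\cS(T)}$ when $V=T^{(m)}+\Delta$ with $\Delta$ strictly upper triangular. Fix $\tau>0$. Choose an invertible diagonal scalar matrix $g$ such that $gVg^{-1}=T^{(m)}+\Delta'$ with $\|\Delta'\|\leq\tau$. We will apply Proposition \ref{summand}, in $2d$ variables, with $S$ replaced by
\[
\widetilde V:=\big(T^{(m)}+\Delta',\ (T^*)^{(m)}\big),
\]
which we may regard as an element of $\fA^{2d}$. For $\cW$ we take the set of all $2d$-tuples $\big(T^{(n)},(T^*)^{(n)}+\Gamma\big)$ with $n\in\mathbb{N}$ and $\Gamma$ strictly upper triangular.

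Let $L(x,x')=c_0+\sum_ic_ix_i+\sum_ic_i'x_i'$ be left invertible at $\widetilde V$. By Lemma \ref{basic}(2), it is left invertible at $(T,T^*)$ and hence at all members of $\cW$. Put
\[
B:=L(T,T^*)^*,\qquad M:=M(L,\cW),\qquad M':=\overline{\mathrm{span}}\,\textstyle\bigcup_i c_i'^*M .
\]
Since $B$ is onto and $\ker B\subseteq M$, the subspace $BM$ is closed. We have $M'\subseteq BM$ by the argument of Lemma \ref{apostol}. Indeed, given $W\in\cW$, $R\in E_W$, and $y\in\ker L(W)^*$, enlarge $W$ by one diagonal entry $(T,T^*)$ and place $R$ in the new column of $\Gamma_i$. A solution $y'$ of $By'=-c_i'^*R^*y$ then belongs to $M$.

Let $P'$ be the projection of $K_1$ onto $M'^\perp$, and let $L'$ be the pencil in $d$ variables from $M$ to $M'^\perp$ with coefficients $P'c_i^*|_M$, $0\leq i\leq d$. Then $L'(T^*)=P'B|_M$, which has the closed range $BM\ominus M'$. If $W\in\cW$ and $y\in\ker L(W)^*$, the coordinates of $y$ satisfy
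\[
By_k=-\sum_{j<k}\sum_i c_i'^*(\Gamma_i)_{jk}^*\,y_j\in M' ,
\]
so they belong to $\ker L'(T^*)$. Thus $M$ is the closed span of $\fA\ker L'(T^*)$. As $T^*$ is non-singular, $P'c_i^*M\subseteq BM\ominus M'$, and therefore $c_i^*M\subseteq BM$ for $1\leq i\leq d$. Now let $y\in\ker L(\widetilde V)^*$. Its coordinates satisfy
\[
By_k=-\sum_{j<k}\sum_ic_i^*(\Delta'_i)_{jk}^*\,y_j .
\]
Since $B^{-1}(BM)=M$, induction on $k$ shows that they all lie in $M$. This verifies the hypothesis of Proposition \ref{summand} for every $\epsilon$.

Let $\kappa\geq1$ be the condition number of $g\oplus1$, and take $\epsilon:=\tau/\kappa$. We obtain a $2d$-tuple $(N,N')$, $3\epsilon$-embedded relative to $\widetilde V$ by an isometry $w$, such that $gVg^{-1}\oplus N$ is within $4\epsilon$ of some $\cS(T^{(n)})$. Conjugating by $g^{-1}\oplus1$ and adding a copy of $T$ gives
\[
\dist(T\oplus V\oplus N,\cS(T))\leq4\tau .
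\]
The two halves of the embedding estimate give
\[
\|T^{(k)}w-wN\|\leq4\tau\qquad\text{and}\qquad\|(1-ww^*)(T^*)^{(k)}w\|\leq3\tau
\]
for the appropriate $k$. By Lemma \ref{reducing}, $\dist(T\oplus N,\cU(T))\leq16\tau$. Hence $\dist(T\oplus V,\cS(T))\leq20\tau$, and $\tau$ was arbitrary.
\end{proof}

Doubling the variables also yields a criterion with no hypothesis on either tuple.

\begin{cor}
\label{allpairs}
Let $\fA$ be a unital $\cO_2$-stable C$^*$-algebra and let $S,T\in\fA^d$. Then $S\in\overline{\cS(T)}$ if and only if the following holds for every pencil $L$ in $2d$ variables that is left invertible at $(S,S^*)$: the set $\cW$ of tuples $(T^{(n)},Y)$, with $n\in\mathbb{N}$ and $Y\in\mathcal{M}_n(\fA)^d$, at which $L$ is left invertible is non-empty, and $\ker L(S,S^*)^*\subseteq M(L,\cW)$.
\end{cor}

\begin{proof}
Let $\cC$ be the set of tuples similar to some $(T^{(n)},Y)$. Then $S\in\overline{\cS(T)}$ if and only if $(S,S^*)\in\overline{\cC}$. Apply Theorem \ref{sa}.
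\end{proof}

The simpler description in Theorem \ref{orbit} is the typical one.

\begin{prop}
Let $\fA$ be a separable, unital, $\cO_2$-stable C$^*$-algebra. For all $T$ in a dense $G_\delta$ subset of $\fA^d$, a tuple $S\in\fA^d$ lies in $\overline{\cS(T)}$ if and only if $T$ is subordinate to $S$.
\end{prop}

\begin{proof}
For $n,k\in\mathbb{N}$ and strictly upper triangular $\Delta\in\mathcal{M}_n(\fA)^d$, the set
\[
\Omega:=\{T\in\fA^d\mid\dist(T^{(n)}+\Delta,\cS(T))<1/k\}
\]
is open. It is also dense. Indeed, let $T\in\fA^d$ and $0<\gamma<1/k$. Conjugating by a diagonal scalar matrix and using \eqref{eq4}, we find $T'\in\fA^d$ similar to $T^{(n)}+\Delta$ with $\|T'-T\|<\gamma$. Then $T'^{(n)}+\Delta$ is within $\gamma$ of $T^{(n)}+\Delta\in\cS(T')$, so $T'\in\Omega$.

Intersect the sets $\Omega$ over all $n$, all $k$, and countable dense sets of $\Delta$. Every $T$ in the intersection satisfies $\overline{\cS(T)}=\overline{\cT(T)}$, and Theorem \ref{main2} applies.
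\end{proof}

We turn finally to von Neumann algebras. Every properly infinite von Neumann algebra, and in particular $\cB(\cH)$ and every type III factor, has the form used in the next result.

\begin{thm}
\label{vN}
Let $\mathfrak{M}$ be a von Neumann algebra, let $\fA=\mathfrak{M}\overline{\otimes}\cB(\ell_2)$, and let $S,T\in(\mathfrak{M}\otimes I)^d$. Then Theorem \ref{main2}, Corollary \ref{nil}, Theorem \ref{orbit}, and the last assertion of Theorem \ref{sa} hold for $S$ and $T$ in $\fA$.
\end{thm}

\begin{proof}
The proofs of necessity did not use $\cO_2$-stability. For sufficiency, note that a pencil over $\fA\otimes\cO_2$ restricts to a pencil over $\fA$. So each hypothesis on $S$ and $T$ passes to $S\otimes1$ and $T\otimes1$ in $\fA\otimes\cO_2$. In the case of non-singularity, this uses that $1\otimes\cO_2$ preserves $\ker L(T\otimes1)$. The approximations therefore exist in $\fA\otimes\cO_2$. A representation of $\cO_2$ on $\ell_2$ and a unitary $\ell_2\otimes\ell_2\to\ell_2$ give a unital embedding $\fA\otimes\cO_2\to\fA$ that sends $S\otimes1$ to $S$ and $T\otimes1$ to $T$. It carries the approximations into $\fA$.
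\end{proof}

Let $\cH$ be separable and infinite dimensional. For $X\in\cB(\cH)^d$, write $X^{(\infty)}$ for $X\otimes I$ on $\cH\otimes\ell_2$, and $C^*(X)$ for the unital C$^*$-algebra generated by $X$. We will use Voiculescu's Theorem \cite{Vo}: two faithful unital representations of a separable C$^*$-algebra on separable Hilbert spaces, whose images contain no non-zero compact operators, are approximately unitarily equivalent. Thus $X\sim_{au}X^{(\infty)}$ whenever $C^*(X)$ contains no non-zero compact operator, and Theorem \ref{vN} applies to such tuples after this replacement. For exact algebras, the invariant can be made spatial.

\begin{prop}
Let $S,T\in\cB(\cH)^d$ generate exact C$^*$-algebras. Then $T^{(\infty)}$ is subordinate to $S^{(\infty)}$ if and only if, for all Hilbert space operators $c_0,\ldots,c_d:K_1\to K_2$, the operator $c_0\otimes I+\sum_ic_i\otimes T_i$ has the same type as $c_0\otimes I+\sum_ic_i\otimes S_i$ whenever the latter is left or right invertible.
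\end{prop}

\begin{proof}
Necessity is clear. Conversely, every separable, unital, exact C$^*$-algebra embeds unitally in $\cO_2$ \cite[Theorem 2.8]{KP}. Let $S',T'\in\cO_2^d$ be the images of $S$ and $T$ under such embeddings of $C^*(S)$ and $C^*(T)$. Given a pencil $L$ over $\cO_2$, let $\mathfrak{D}\subseteq\cB(K_1\oplus K_2)$ be the C$^*$-algebra generated by its coefficients and the two coordinate projections. Since $\cO_2$ is simple and nuclear, $\mathfrak{D}$ and $\cO_2$ generate a copy of $\mathfrak{D}\otimes_{\min}\cO_2$. Hence $L(S')$ has the type of $c_0\otimes I+\sum_ic_i\otimes S_i$, and likewise for $T'$. So $T'$ is subordinate to $S'$, and $S'\in\overline{\cT(T')}$ by Theorem \ref{main2}. Representing $\cO_2$ on $\cH\otimes\ell_2$ and applying Voiculescu's Theorem, we obtain $S^{(\infty)}\in\overline{\cT(T^{(\infty)})}$. This implies subordination.
\end{proof}

\begin{prop}
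\label{examples}
Let $T\in\cB(\cH)^d$ generate an exact C$^*$-algebra. Suppose that every $d$-tuple of finite rank operators is a norm limit of tuples $([T_1,Z],\ldots,[T_d,Z])$ with $Z\in\cB(\cH)$. Then $T^{(\infty)}$ is non-singular in $\cB(\cH\otimes\ell_2)$.
\end{prop}

\begin{proof}
By exactness, there are finite dimensional subspaces $F_n\subseteq\cH$ and unital completely positive maps $\psi_n:\cB(F_n)\to\cB(\cH)$ such that $\psi_n(P_{F_n}b|_{F_n})\to b$ in norm for all $b\in C^*(T)$ (see the proof of \cite[Lemma 2]{Oz}). Dilating $\psi_n$ and identifying $\ell_2\otimes\ell_2$ with $\ell_2$, we obtain isometries $v_n$ on $\cH\otimes\ell_2$ with range in $F_n\otimes\ell_2$ and $v_n^*(b\otimes I)v_n\to b\otimes I$. Applying this to $b$ and $b^*b$ shows that $\|[v_n,b\otimes I]\|\to0$.

Suppose that $A:=L(T^{(\infty)})$ has closed range, and let $P$ and $Q$ be the projections onto $\ker A$ and $\ker A^*$. They are continuous functions of $A^*A$ and $AA^*$, so they asymptotically commute with the $v_n$. For $\Delta\in\cB(\cH\otimes\ell_2)^d$ put
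\[
\omega(\Delta):=Q\Big(\sum_{i\geq1}c_i\Delta_i\Big)P .
\]
If $\Delta_i=[T_i^{(\infty)},Z]$ for all $i$, then $\omega(\Delta)=Q(AZ-ZA)P=0$. By the hypothesis, $\omega$ therefore vanishes on finite sums of tuples $\Gamma\otimes b$ with $\Gamma$ of finite rank and $b\in\cB(\ell_2)$. In particular $\omega(v_n\Delta v_n^*)=0$ for every $\Delta$. Hence $\omega(\Delta)=\lim_nv_n^*\omega(v_n\Delta v_n^*)v_n=0$, as required.
\end{proof}

\begin{exam}
\label{free}
Let $T_i=\lambda(g_i)$, where $\lambda$ is the left regular representation of the free group $\mathbb{F}_d$ on $g_1,\ldots,g_d$. The algebra $C^*(T)$ is exact. Let $Z_j$ be the projection onto the span of the reduced words that end in $g_j$. Then $[T_i,Z_j]=0$ for $i\neq j$, and $[T_j,Z_j]$ is, up to sign, the matrix unit taking $\delta_e$ to $\delta_{g_j}$. Multiplying $Z_j$ on both sides by right translations produces every matrix unit in the $j$th place. So Proposition \ref{examples} applies. It applies in the same way to a free semicircular system on the full Fock space, with $Z_j$ the right creation operators and with polynomials in the right semicircular operators in place of the translations.
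\end{exam}

\begin{cor}
Let $\pi$ be a faithful unital representation of the full group C$^*$-algebra $C^*(\mathbb{F}_d)$ on a separable Hilbert space $\cH_\pi$, whose image contains no non-zero compact operator. Then there are invertible operators $G_n:\ell_2(\mathbb{F}_d)\to\cH_\pi$ such that
\[
\lim_{n\to\infty}\|G_n\lambda(g)G_n^{-1}-\pi(g)\|=0\qquad\text{for all }g\in\mathbb{F}_d .
\]
\end{cor}

\begin{proof}
By Voiculescu's Theorem, we may replace $\pi$ and $\lambda$ by their infinite ampliations, acting on a common space $\cH\otimes\ell_2$. Let $S_i:=\pi(g_i)$ and $T_i:=\lambda(g_i)$. The same theorem gives $S\oplus U\sim_{au}S$ for every $d$-tuple $U$ of unitaries on this space. So a pencil that is left or right invertible at $S$ is so at every $U$. As the unitary group is connected, its type does not depend on $U$. Hence $T$ is subordinate to $S$. By Example \ref{free} and Theorem \ref{vN}, $S\in\overline{\cS(T)}$. Norm convergence on the generators passes to their inverses and to products.
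\end{proof}

\end{document}
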